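\documentclass{amsart}

\usepackage{mathtools,amssymb}
\usepackage{xcolor,ytableau,tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\trip}{\mathsf{trip}}
\newcommand{\prom}{\mathsf{prom}}
\newcommand{\promotion}{\mathcal{P}}
\newcommand{\gromotion}{\mathcal{G}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\fw}{\mathrm{FW}}
\newcommand{\lw}{\mathrm{LW}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tR}{\mathsf{R}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}

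\title{Promotion digraphs and webs for three-row increasing tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\ytableausetup{centertableaux,boxsize=1.3em}

\begin{abstract}
Patrias, Pechenik, and Striker (2025) attached \emph{promotion digraphs} to increasing tableaux and described them completely for two-row rectangles. We do the same for three rows. We construct a bijection between three-row rectangular increasing tableaux and a family of planar webs that takes $K$-promotion to rotation and promotion digraphs to trip digraphs.

This proves the conjecture of Dilks, Pechenik, and Striker that the order of $K$-promotion on $\inc^q(3\times c)$ divides $q$. It follows that rowmotion on plane partitions in an $a\times b\times c$ box has order $a+b+c-1$ exactly when $\min(a,b,c)\le 3$. We also prove both new conjectures of Patrias, Pechenik, and Striker: flamingo webs satisfy ``trip$=$prom'', and a rectangular increasing tableau with any number $r\ge2$ of rows is determined by its promotion digraphs.
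\end{abstract}

\maketitle

\section{Introduction}

Promotion on rectangular standard Young tableaux with few rows is rotation in disguise. For two rows, the objects being rotated are noncrossing matchings. For three rows they are G.~Kuperberg's $\mathrm{SL}_3$-webs \cite{Kuperberg}, by work of Khovanov--Kuperberg \cite{KK} and Petersen--Pylyavskyy--Rhoades \cite{PPR}. Our subject is the corresponding question for \emph{$K$-promotion} $\promotion$, defined by O.~Pechenik \cite{Pechenik:CSP} using the $K$-theoretic jeu de taquin of H.~Thomas and A.~Yong \cite{TY}. This operator acts on the set $\inc^q(\lambda)$ of \emph{increasing tableaux}, the fillings of $\lambda$ by elements of $[q]=\{1,\dots,q\}$ with strictly increasing rows and columns.

On $\inc^q(2\times c)$, $K$-promotion is rotation of noncrossing set partitions \cite{Pechenik:CSP}, so $\promotion^q$ is the identity. On $\inc^{11}(4\times4)$, the map $\promotion^{11}$ is not the identity. For three rows, K.~Dilks, Pechenik, and J.~Striker made the following conjecture.

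\begin{conjecture}[{\cite[Conjecture~4.12]{DPS}}]\label{conj:order}
Every $T\in\inc^q(3\times c)$ satisfies $\promotion^q(T)=T$.
\end{conjecture}

This was known for $q\le c+4$ \cite{DPS}, and by computer for $c\le8$ \cite{PPS}. It was also known that $\promotion^q$ fixes the outermost rows and columns of any rectangular increasing tableau \cite{Pechenik:frames}.

To approach the conjecture, R.~Patrias, Pechenik, and Striker \cite{PPS} extended the promotion permutations of \cite{GPPSS:perms} to \emph{promotion digraphs} $\prom_i(T)$. They proved that for $T\in\inc^q(2\times c)$, the digraph $\prom_1(T)$ is the \emph{trip digraph} of the associated noncrossing partition. They then posed two conjectures. The second concerns the sets $\fw(q,k)$ of \emph{flamingo webs} of J.~Kim \cite{Kim}.

\begin{conjecture}[{\cite[\S3.3]{PPS}}]\label{conj:determined}
A rectangular increasing tableau with at least two rows is determined, among such tableaux, by its promotion digraphs.
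\end{conjecture}

\begin{conjecture}[{\cite[\S4.2]{PPS}}]\label{conj:flamingo}
Distinct webs in $\fw(q,k)$ have distinct pairs of trip digraphs. For each $W\in\fw(q,k)$, exactly one $\tau(W)\in\inc^q(3\times(q-2k))$ has these as its promotion digraphs, and the injection $\tau$ takes rotation to $K$-promotion.
\end{conjecture}

Conjecture~\ref{conj:determined} was proved in \cite{PPS} for two rows and for two columns. (We have made explicit the exclusion of one-row tableaux, whose promotion digraphs have no arrows.)

We prove all three conjectures. Conjecture~\ref{conj:determined} follows from a short reconstruction algorithm (Theorem~\ref{thm:reconstruct}). For the other two, we enlarge the class of flamingo webs in two ways. Boundary vertices may have any degree, and an interior black vertex may have any degree $d\ge3$, provided that it carries one of $d-2$ labels. Our main result, summarized in Theorem~\ref{thm:main}, is that these \emph{labeled webs} are in bijection with \emph{all} three-row rectangular increasing tableaux. The bijection takes rotation to $K$-promotion and trip digraphs to promotion digraphs. As a consequence, we determine exactly when rowmotion on plane partitions in an $a\times b\times c$ box has order $a+b+c-1$ (Corollary~\ref{cor:rowmotion}).

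The idea of attacking Conjecture~\ref{conj:order} by generalizing flamingo webs comes from \cite{PPS}, which announces work in progress with Kim in this direction; see also the talk \cite{Patrias:talk}. We are not aware of a resulting construction in the literature. The principle ``trip$=$prom'' comes from \cite{HR,GPPSS:webs}. Our growth rules are in the spirit of \cite{KK}, and reading a tableau from distances between the faces of a web follows \cite{Kuperberg,FKK}. From small cancellation theory we borrow Greendlinger's lemma \cite{LS} and the notion of a wall \cite{Wise}, and we prove the versions that we need.

\medskip
\noindent
{\bf Outline.} Section~\ref{sec:rect} treats rectangles with any number of rows and proves Conjecture~\ref{conj:determined}. Section~\ref{sec:webs} introduces labeled webs and develops their planar combinatorics. Section~\ref{sec:three} constructs the bijection, compares rotation with $K$-promotion, and deduces Conjectures~\ref{conj:order} and~\ref{conj:flamingo}.

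\section{Rectangular increasing tableaux}\label{sec:rect}

\subsection{\texorpdfstring{$K$}{K}-promotion and its local rule}

A \newword{rook strip} is a skew shape with at most one box in each row and column. We identify $T\in\inc^q(\lambda)$ with the chain $\varnothing=\lambda^0\subseteq\dots\subseteq\lambda^q=\lambda$ in which the rook strip $\lambda^j/\lambda^{j-1}$ holds the label $j$. The \newword{lattice word} of $T$ is $w_1\dots w_q$, where $w_j$ is the set of rows containing $j$.

\newword{Gromotion} $\gromotion$ acts as follows \cite{PPS}. Replace the least letter of the alphabet, if it occurs, by a bullet. For each other letter $j$ in increasing order, perform a \newword{switch}: simultaneously, every $j$ adjacent to a bullet becomes a bullet and every bullet adjacent to a $j$ becomes a $j$. Finally, replace the bullets by the deleted letter, now regarded as the greatest. Renaming the letters $1,\dots,q$ in their new order gives the \newword{$K$-promotion} $\promotion(T)$.

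The \newword{promotion digraph} $\prom_i(T)$ has vertex set $[q]$. It has an arrow $\alpha\to\beta$ if, when $\gromotion$ is applied to $\gromotion^{\alpha-1}(T)$, a label $\beta$ in row $i+1$ is switched with a bullet directly above it.

We will use the following reformulation of the local rule for the growth diagrams of \cite{TY}.

\begin{lemma}\label{lem:local}
Let $\lambda/\kappa$, $\nu/\lambda$, $\mu/\kappa$, $\nu/\mu$ be rook strips, and put $x_i=\lambda_i-\kappa_i$ and $y_i=\nu_i-\mu_i$. Switching bullets in $\lambda/\kappa$ with labels in $\nu/\lambda$ yields labels in $\mu/\kappa$ and bullets in $\nu/\mu$ if and only if, for every $i$,
\begin{itemize}
\item[$(\mathrm I_i)$] $x_i>y_i$ implies $\nu_i=\nu_{i+1}$, and
\item[$(\mathrm{II}_i)$] $x_i<y_i$ implies $i>1$ and $\kappa_{i-1}=\kappa_i$.
\end{itemize}
In that case, the label moves from row $i+1$ to row $i$ if $x_i>y_i$, and from row $i$ to row $i-1$ if $x_i<y_i$.
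\end{lemma}

\begin{proof}
If two boxes of $\nu/\kappa$ are adjacent, then the upper or left one lies in both $\lambda$ and $\mu$, and the other lies in neither. The switch exchanges bullets and labels in such boxes and does nothing in isolated boxes. So it has the stated outcome exactly when every isolated box lies in just one of $\lambda,\mu$.

Now $x_i>y_i$ says that row $i$ of $\nu/\kappa$ is a single box lying in both. This box is nonisolated exactly when the box below it is in $\nu$. Likewise, $x_i<y_i$ says that the row is a single box lying in neither. This box is nonisolated exactly when there is a box of $\nu/\kappa$ above it.
\end{proof}

\subsection{Reconstruction from promotion digraphs}

Fix $T\in\inc^q(r\times c)$ with $r\ge2$. For $i\ge1$, write $\alpha\to_i\beta$ if $\alpha<\beta$ and $\alpha\to\beta$ is an arrow of $\prom_i(T)$. Write $\alpha\to_0\beta$ if $\alpha=\beta$ and this label occurs in $T$. A label occurs exactly when it has positive outdegree in $\prom_1(T)$, since bullets always travel to the lower right corner. So all these relations can be read from the promotion digraphs.

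\begin{theorem}\label{thm:reconstruct}
Let $1\le i\le r$ and $v\in[q]$. The following procedure, started at the pair $(t,v)=(0,v)$, decides whether $v$ occurs in row $i$ of $T$.
\begin{enumerate}
\item Find the least $\alpha>t$ with $\alpha\to_{i-1}v$ or $\alpha\to_i v$. If there is none, answer no. If $\alpha\to_{i-1}v$, answer yes. Otherwise go to step $(2)$.
\item Find the least $\beta>v$ with $\alpha\to_{i-1}\beta$ or $\alpha\to_i\beta$. If there is none, answer no. If $\alpha\to_i\beta$, answer yes. Otherwise replace $(t,v)$ by $(\alpha,\beta)$ and go to step $(1)$.
\end{enumerate}
In particular, Conjecture~\ref{conj:determined} holds.
\end{theorem}

We first fix notation. For $0\le t\le j\le q$, let $\lambda(t,j)$ be the shape occupied by $t+1,\dots,j$ in $\gromotion^t(T)$, and put
\[
g(t,j)=\lambda_i(t,j)-\lambda_{i+1}(t,j).
\]
For $t<j$, let $m(t,j)\in\{0,1\}$ record whether $j$ occurs in row $i$ of $\gromotion^t(T)$. Note that $m(t,j)=1$ implies $g(t,j)\ge1$. When discussing the $\alpha$th gromotion, let $x_h(j)\in\{0,1\}$ be the number of bullets in row $h$ just after $j$ has been processed. Then, for $\alpha<j\le q$,
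\begin{align}
x_i(j-1)+m(\alpha-1,j)&=x_i(j)+m(\alpha,j),\label{eq:conserve}\\
g(\alpha,j)&=g(\alpha-1,j)-x_i(j)+x_{i+1}(j).\label{eq:gap}
\end{align}
Call $(t,v)$ \newword{paired} if $m(t,v)=1$ and $g(t,\gamma)<g(t,v)$ for some $\gamma$ with $v<\gamma\le q$.

\begin{lemma}\label{lem:paired}
Let $\alpha<v$. If $(\alpha-1,v)$ is paired, $m(\alpha,v)=1$, and we do not have $\alpha\to_i v$, then $(\alpha,v)$ is paired.
\end{lemma}

\begin{proof}
Suppose that $x_{i+1}(\beta-1)<x_{i+1}(\beta)$ for some $v<\beta\le q$. Lemma~\ref{lem:local} gives $g(\alpha,\beta-1)=0<g(\alpha,v)$, and we are done. So assume that $x_{i+1}$ is weakly decreasing on $[v,q]$.

Let $\gamma$ witness that $(\alpha-1,v)$ is paired. If $x_i(\gamma)\ge x_i(v)$, then $\gamma$ is still a witness, by \eqref{eq:gap}. Otherwise $x_i(v)=1$, and $x_i$ drops to $0$ at some $\beta\in(v,\gamma]$. There $g(\alpha-1,\beta)=0$ by Lemma~\ref{lem:local}, so
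\[
g(\alpha,\beta)=x_{i+1}(\beta)\le x_{i+1}(v).
\]
By \eqref{eq:conserve}, $x_i(v-1)=1$. If $g(\alpha-1,v)$ were $1$, this bullet would lie directly above a label $v$, giving $\alpha\to_i v$. Hence $g(\alpha-1,v)\ge2$, and $g(\alpha,v)\ge1+x_{i+1}(v)>g(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruct}]
Lemma~\ref{lem:local} and \eqref{eq:conserve} give the following for $\alpha<j$.
\begin{itemize}
\item If neither $\alpha\to_{i-1}j$ nor $\alpha\to_i j$, then $x_i(j-1)=x_i(j)$ and $m(\alpha-1,j)=m(\alpha,j)$.
\item If $\alpha\to_i j$, then $x_i(j-1)=m(\alpha,j)=1$ and $m(\alpha-1,j)=x_i(j)$.
\item If $\alpha\to_{i-1}j$, then $m(\alpha-1,j)=x_i(j)=1$ and $x_i(j-1)=m(\alpha,j)$.
\end{itemize}
So replacing $(t,v)$ by $(\alpha,\beta)$ preserves $m(t,v)$, and every answer yes is correct. An answer no in step (1) is correct because then $m(t,v)=m(v-1,v)=0$. The procedure terminates because $v$ increases. It remains to show that step (2) never answers no if $m(0,v)=1$ initially.

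We may assume $i<r$, as otherwise step (2) is never reached. We claim that the current pair $(t,v)$ is always paired. This holds at the start, since $g(0,q)=0$ for a rectangle. Suppose that $(t,v)$ is paired and that we reach step (2). By Lemma~\ref{lem:paired}, $(\alpha-1,v)$ is paired, say with witness $\gamma$. Just before $v$ is switched, the bullet in row $i$ has a $v$ below it and a $v$ to its right. Thus $x_i(v)=1$ and $g(\alpha-1,v)=1$. It follows that $g(\alpha-1,\gamma)=0$, and so $x_i(\gamma)=0$. Therefore $\alpha\to_i\beta_0$ for some $\beta_0\in(v,\gamma]$, and step (2) finds some $\beta\le\beta_0$.

If it does not answer yes, then $\beta<\gamma$ and $m(\alpha-1,\beta)=m(\alpha,\beta)=1$. So $\gamma$ witnesses that $(\alpha-1,\beta)$ is paired, and $(\alpha,\beta)$ is paired by Lemma~\ref{lem:paired}. This proves the claim.

Finally, the digraphs of a nonempty $T$ also determine $r$, since $\prom_i(T)$ has an arrow exactly when $i<r$.
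\end{proof}

\begin{example}\label{ex:tableau}
The tableau
\[
T=\ytableaushort{125,346,457}
\]
is taken from \cite{PPS}. The least $\alpha$ with $\alpha\to_15$ is $3$. Since also $3\to_16$, the label $5$ occurs in row $1$. For row $2$, step (1) finds $1\to_25$. No arrow goes from $1$ to $6$ or $7$, so $5$ does not occur in row $2$.
\end{example}

\section{Labeled webs}\label{sec:webs}

\subsection{Webs and trip digraphs}

Plane graphs are taken up to isotopy and may have parallel edges.

\begin{definition}
A \newword{labeled web} is a graph $W$ embedded in a disk and properly colored black and white, with black boundary vertices $b_1,\dots,b_q$ in clockwise order, such that
\begin{enumerate}
\item every component contains a boundary vertex;
\item every interior vertex has degree at least $3$, and every interior face has length at least $6$;
\item every interior black vertex of degree $d$ carries a label $t\in\{1,\dots,d-2\}$.
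\end{enumerate}
Here a face is interior if its boundary contains no arc of the circle. Boundary vertices may have any degree, including $0$. Put
\[
c(W)=\sum_{v\text{ white}}(\deg v-2)-\#\{\text{interior black vertices}\},
\]
and let $\lw(q,c)$ be the set of labeled webs with $q$ boundary vertices and $c(W)=c$. \newword{Rotation} $\rho$ renames $b_{j+1}$ as $b_j$, with indices modulo $q$.
\end{definition}

The \newword{flamingo webs} of \cite{Kim}, with the color convention of \cite{PPS}, are the labeled webs whose boundary vertices have degree $1$ and whose interior black vertices have degree $3$. (Their labels are forced. Condition (1) is automatic, since Euler's formula rules out an innermost component that misses the boundary.) Such a web lies in $\fw(q,k)$ if it has $n$ interior black vertices and $n+k$ white vertices for some $n$. It then has $q+3n$ edges, so
\begin{equation}\label{eq:flamingo}
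\fw(q,k)\subseteq\lw(q,q-2k).
\end{equation}

When a walk reaches a vertex along an edge $e$, the other edges, listed counterclockwise from $e$, are the first right, the second right, and so on. Lefts are listed clockwise. At a boundary vertex, both lists stop at the circle.

\begin{definition}\label{def:trip}
A \newword{$1$-trip} is a walk that leaves a boundary vertex along any edge, ends at a boundary vertex, and leaves each intermediate vertex as follows:
\begin{itemize}
\item at a white vertex, by any right except the first;
\item at an interior black vertex with label $t$, by one of the first $t$ rights;
\item at a boundary vertex, by any right.
\end{itemize}
A \newword{$2$-trip} is defined in the same way, with left in place of right and with $d-1-t$ in place of $t$, where $d$ is the degree. The \newword{trip digraph} $\trip_i(W)$ on $[q]$ has an arrow $\alpha\to\beta$ if some $i$-trip runs from $b_\alpha$ to $b_\beta$.
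\end{definition}

For a flamingo web, these rules are those defining $\trip_{i,3}(W)$ in \cite{PPS}.

\subsection{Diagrams and their orientations}

We study a web through the incidences between its faces and its white vertices. For the sake of induction we work with a wider class of graphs. A \newword{corner} of a plane graph is the angle between two cyclically consecutive edges at a vertex. A vertex of degree at most $1$ has one corner.

\begin{definition}
A \newword{diagram} is a finite connected plane graph $\Gamma$, properly colored white and gray, with the following data.
\begin{enumerate}
\item Each corner is \newword{open} or \newword{closed}. Corners in bounded faces are closed, and a vertex with no open corner has degree at least $3$.
\item One open corner, at a gray vertex $O$, is the \newword{root}.
\item Each bounded face, or \newword{cell}, carries a pair $(\ell,r)$ of odd integers, both at least $3$, whose sum is its length.
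\end{enumerate}
The \newword{outer walk} goes once clockwise around the unbounded face, starting and ending at the root.
\end{definition}

Let $W$ be a labeled web. Put a gray vertex in each face and join it to all corners of that face, which triangulates the disk. Let $\Gamma(W)$ be the subgraph on the white and gray vertices. Its bounded faces surround the interior black vertices. Give the cell around a vertex of degree $d$ and label $t$ the pair
\[
(\ell,r)=\bigl(2(d-1-t)+1,\ 2t+1\bigr).
\]
Let $F_j$ be the gray vertex of the face along the arc from $b_j$ to $b_{j+1}$, and let $O=F_0=F_q$. The outer walk is divided into $q$ consecutive subwalks, which we call \newword{slots}. Slot $j$ runs from $F_{j-1}$ to $F_j$ through the neighbors of $b_j$, and is empty if $b_j$ is isolated in $W$. The corners at the ends of the slots are declared open, and all others closed.

The triangulation, and hence $W$, is recovered by joining a black vertex to all vertices along each cell and each slot. Under this construction, the conditions on degrees and face lengths in the two definitions correspond. Thus \emph{a labeled web is the same as a diagram whose outer walk is divided into $q$ possibly empty slots, such that the ends of the slots are gray and are exactly the open corners.} See Figure~\ref{fig:web}.

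\begin{figure}[ht]
\begin{tikzpicture}[bl/.style={circle,fill=black,inner sep=1.7pt},
 wh/.style={circle,draw,fill=white,inner sep=1.9pt},
 gr/.style={circle,draw,fill=gray!60,inner sep=1.9pt},font=\small]
\draw (0,0) circle (1.6);
\foreach \i in {1,...,7}{
 \pgfmathsetmacro\ang{90-360*(\i-1)/7}
 \node[bl] (b\i) at (\ang:1.6) {};
 \node at (\ang:1.95) {$b_{\i}$};}
\node[wh] (u) at (0,0) {};
\node[wh] (v) at (0.95,-0.2) {};
\node[wh] (w) at (-0.95,-0.2) {};
\draw[thick] (u)--(b1) (u)--(b4) (u)--(b5) (v)--(b2) (v)--(b3) (v)--(b4) (w)--(b5) (w)--(b6) (w)--(b7);
\begin{scope}[xshift=7cm]
\node[wh] (U) at (0,0) {};
\node[wh] (V) at (1.9,0) {};
\node[wh] (W) at (-1.9,0) {};
\node[gr,label=above:{$O$}] (F0) at (-0.95,1.1) {};
\node[gr,label=above:{$F_1$}] (F1) at (0.95,1.1) {};
\node[gr,label=right:{$F_2$}] (F2) at (3,0.3) {};
\node[gr,label=below:{$F_3$}] (F3) at (2.2,-1.2) {};
\node[gr,label=below:{$F_4$}] (F4) at (0,-1.2) {};
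\node[gr,label=below:{$F_5$}] (F5) at (-2.2,-1.2) {};
\node[gr,label=left:{$F_6$}] (F6) at (-3,0.3) {};
\draw[->,thick] (F0)--node[below left]{$\tS$}(U);
\draw[->,thick] (U)--node[below right]{$\tL$}(F1);
\draw[->,thick] (U)--node[right]{$\tR$}(F4);
\draw[->,thick] (F1)--node[above right]{$\tS$}(V);
\draw[->,thick] (V)--node[above]{$\tL$}(F2);
\draw[->,thick] (V)--node[right]{$\tR$}(F3);
\draw[->,thick] (F0)--node[above left]{$\tS$}(W);
\draw[->,thick] (W)--node[left]{$\tL$}(F5);
\draw[->,thick] (W)--node[above]{$\tR$}(F6);
\end{scope}
\end{tikzpicture}
\caption{A web $W\in\lw(7,3)$, and $\Gamma(W)$ with its radial orientation and edge types.}\label{fig:web}
\end{figure}

A path in a diagram \newword{turns left} at a vertex if its two edges there bound a closed corner lying on the left of the path. Right turns are defined similarly. A path may do neither at a vertex, but the degree condition prevents it from doing both.

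\begin{definition}
An acyclic orientation of a diagram is \newword{radial} if the following hold.
\begin{enumerate}
\item The boundary of a cell with pair $(\ell,r)$ consists of two directed paths from a \newword{source} to a \newword{sink}: a \newword{left side} of length $\ell$, with the cell on its right, and a \newword{right side} of length $r$, with the cell on its left.
\item The vertex $O$ has indegree $0$, sinks of cells have indegree $2$, and all other vertices have indegree $1$.
\end{enumerate}
\end{definition}

Below, ``sink'' always means the sink of a cell. Note that left sides turn right, and right sides turn left.

\begin{lemma}\label{lem:position}
In a radial orientation:
\begin{enumerate}
\item[(a)] no vertex is the sink of two cells, and no closed corner of the outer walk has both edges incoming;
\item[(b)] if an edge is the third edge of a directed path turning left twice, then it is not the second edge of a directed path turning right. The same holds with left and right exchanged.
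\end{enumerate}
\end{lemma}

\begin{proof}
Two edges entering a vertex bound the sink corner of a cell. If they bounded a second closed corner, the vertex would have degree $2$ and no open corner. Since the corner at a leaf is open, this proves (a).

For (b), take an offending edge $e$ as early as possible in the acyclic order. By symmetry, say that $e''e'e$ turns left twice and $fe$ turns right. Then $f\ne e'$, so these edges meet at the sink of a cell, which must lie on the right of $e'$. Thus $e'$ ends a left side, of length at least $3$. But $e''e'$ turns left, so $e'$ is an earlier offending edge.
\end{proof}

The next statement is a form of Greendlinger's lemma (cf.\ \cite[Chapter~V]{LS}).

\begin{lemma}\label{lem:shell}
A diagram with an edge has either a leaf other than $O$, or a cell bounded by a simple cycle made of two paths: a path $Q$ with at most three edges, and a path along the unbounded face, the \newword{rim}, whose interior vertices have degree $2$ and differ from $O$.
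\end{lemma}

\begin{proof}
Root the block tree at $O$ and choose a terminal block $H$. It has a vertex $z$ such that no other vertex of $H$ equals $O$ or lies in another block. Any part of $\Gamma$ inside a bounded face of $H$ contains another terminal block, so we may assume that there is no such part. If $H$ is an edge, we have a leaf. Otherwise the bounded faces of $H$ are cells bounded by simple cycles, and its vertices of degree $2$ lie on its outer cycle. Those other than $z$ have an open corner, so they lie on the unbounded face of $\Gamma$. If $H$ is a cycle, take $Q=\{z\}$.

In the remaining case, the vertices of degree at least $3$ in $H$ cut its outer cycle into arcs. Let the cell $C$ of $H$ be bounded by $o(C)$ arcs and $i(C)$ other edges. After suppressing the vertices of degree $2$, Euler's formula gives $\sum_f(6-|f|)\ge12$, summed over all faces $f$ including the outer one. That is,
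\[
\sum_C\bigl(6-i(C)-2o(C)\bigr)\ge6 .
\]
We always have $i(C)\ge o(C)$, and $i(C)\ge6$ if $o(C)=0$. So a positive term has $o(C)=1$ and $1\le i(C)\le3$, and is at most $3$. Hence there are at least two such cells, and $z$ is interior to the arc of at most one.
\end{proof}

\begin{proposition}\label{prop:orientation}
Every diagram has exactly one radial orientation.
\end{proposition}

\begin{proof}
We induct on the number of edges. Delete the leaf, or the edges and interior vertices of the rim, given by Lemma~\ref{lem:shell}. Declare the merged corners open and leave the others as they were. This gives a diagram $\Gamma^-$, and we show that restriction is a bijection on radial orientations. For a leaf this is clear, since its edge must point toward it. So let $C$ be the cell removed.

Take a radial orientation of $\Gamma$. The source of $C$ lies on $Q$, since the interior vertices of the rim have degree $2$ and positive indegree. Both sides of $C$ have length at least $3$, so its sink lies on $Q$ only if $Q$ is an entire side. In either case the restriction to $\Gamma^-$ is radial. It determines the source of $C$, and hence the orientation of the rim.

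Conversely, take a radial orientation of $\Gamma^-$. By Lemma~\ref{lem:position}(a), $Q$ consists of two possibly empty directed paths leaving a common vertex. Their lengths are at most $3\le\ell,r$, so they extend to sides of $C$ of the required lengths. The result is acyclic, and it is radial if the sink of $C$ is interior to the rim. Otherwise $Q$ is a directed path of length $3$ turning twice the same way. By Lemma~\ref{lem:position}(b), its last edge does not end a side of a cell of $\Gamma^-$. So its last vertex had indegree $1$ and now has indegree $2$, as required.
\end{proof}

From now on, every diagram carries its radial orientation. Every vertex is then reachable from $O$ by a directed path.

\subsection{Two statistics on paths}

Cut a path $P$ at every interior vertex, except where it turns right at a white vertex or left at a gray vertex. Call the resulting subpaths its \newword{pieces}, and let $A(P)$ be the number of pieces of odd length. Define $B(P)$ in the same way with left and right exchanged. The word ``piece'' will always refer to $A$.

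Appending an edge to a path changes $A$ by $-1$ if it extends a piece of odd length, and by $+1$ otherwise. The analogous rule holds for $B$, and the two cannot both decrease. Put $\epsilon=1$ if the new edge starts at a gray vertex and $\epsilon=-1$ otherwise. We define the \newword{type} of the edge by the change in $(A,B)$:
\begin{equation}\label{eq:types}
\tL:\ (-\epsilon,\epsilon),\qquad \tS:\ (1,1),\qquad \tR:\ (\epsilon,-\epsilon).
\end{equation}
The rule just stated becomes the following \newword{turning rule}. An edge has type $\tL$ if it is reached by a left turn from an edge not of type $\tR$. It has type $\tR$ if it is reached by a right turn from an edge not of type $\tL$. In all other cases it has type $\tS$.

In particular, suppose that a directed path always turns left, and that no directed left turn leads into its first edge. Then, as part of any directed path from $O$, its types form an initial segment of
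\begin{equation}\label{eq:pattern}
\tS\,\tL\,\tL\,\tL\cdots\qquad\text{or}\qquad\tR\,\tS\,\tL\,\tL\cdots .
\end{equation}
This applies to right sides of cells. For paths turning right, exchange $\tL$ and $\tR$.

\begin{lemma}\label{lem:potential}
For directed paths $P$ from $O$, the type of the last edge depends only on that edge, and $A(P),B(P)$ depend only on the endpoint. Every edge leaving a sink has type $\tS$.
\end{lemma}

\begin{proof}
We induct along the acyclic order. Only sinks need attention. By \eqref{eq:pattern}, the left side of a cell ends with type $\tR$ and the right side with type $\tL$. A directed path cannot turn right after the former or left after the latter, so its next edge has type $\tS$. By \eqref{eq:types} and \eqref{eq:pattern}, each side, having odd length at least $3$, changes $(A,B)$ by $(1,1)$.
\end{proof}

We may therefore write $A(Y)$ and $B(Y)$ for a vertex $Y$. These are nonnegative integers, both even if $Y$ is gray and both odd if $Y$ is white.

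\subsection{Growth rules}

A \newword{source corner} is a corner with both edges outgoing. Cut the outer walk at its open corners and its source corners. By Lemma~\ref{lem:position}(a), each part is either an \newword{up-run}, which follows the orientation, or a \newword{down-run}, which opposes it. As directed paths, up-runs turn left and satisfy \eqref{eq:pattern}, while down-runs satisfy the mirror statement.

Record an up-run as $U_0$ if it is a single edge of type $\tR$. Otherwise record it as $U_1$ or $U_2$, according as its length is odd or even. Record down-runs as $D_0,D_1,D_2$ in the same way, with $\tL$ in place of $\tR$. The resulting sequence is the \newword{word} of the diagram. By \eqref{eq:types} and \eqref{eq:pattern}, the letters change $(A,B)$ along the outer walk as follows, where $\epsilon=(-1)^A$ is evaluated before the step:
\begin{equation}\label{eq:steps}
\begin{array}{lll}
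U_0:\ (\epsilon,-\epsilon),\quad & U_1:\ (1,1),\quad & U_2:\ (1+\epsilon,1-\epsilon),\\[2pt]
D_0:\ (-\epsilon,\epsilon),\quad & D_1:\ (-1,-1),\quad & D_2:\ (-1+\epsilon,-1-\epsilon).
\end{array}
\end{equation}
A word in these six letters is \newword{admissible} if its steps form a walk from $(0,0)$ to $(0,0)$ in $\mathbb Z_{\ge0}^2$. The word of a diagram is admissible.

A diagram is \newword{reduced} if all source corners of its outer walk are open. Any such corner other than the root may be opened or closed freely, since its vertex is $O$ or has degree at least $3$. Doing so changes neither the orientation, the types, nor the word.

\begin{proposition}\label{prop:growth}
Every admissible word is the word of exactly one reduced diagram.
\end{proposition}

\begin{proof}
The empty word belongs only to the one-vertex diagram. By \eqref{eq:steps}, a nonempty admissible word $u$ starts with a $U$ and ends with a $D$. Choose a factor $U_iD_j$, and form $u'$ by replacing it as follows:
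\[
\begin{array}{c|ccc}
 & D_0 & D_1 & D_2\\ \hline
U_0 & D_2U_2 & D_2 & D_1\\
U_1 & U_2 & \text{empty} & D_0\\
U_2 & U_1 & U_0 & U_0D_0
\end{array}
\]
Each replacement preserves the total step. Only two create a new point on the walk. For $D_2U_2$ it is the coordinatewise minimum of its neighbors, and for $U_0D_0$ it is their midpoint. So $u'$ is admissible. The triple consisting of the length, the number of pairs of a $U$ and a later $D$, and the number of subscripts $2$ decreases lexicographically. By induction, it suffices to give a bijection between reduced diagrams with word $u$ and those with word $u'$.

In a diagram with word $u$, both edges at the corner between the two chosen runs point into its vertex $v$. If they are distinct, then $v$ is a sink of degree $2$. The edges have types $\tR$ and $\tL$ respectively, so $i=j=0$ by \eqref{eq:pattern}. If they coincide, then $v$ is a leaf. Its edge has type $\tR$ when $i=0$, type $\tL$ when $j=0$, and type $\tS$ otherwise; in particular $(i,j)\ne(0,0)$.

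\emph{Case $i=j=0$.} Delete $v$. Declare open the two merged corners and the source corner of its cell. The remainders of the two sides have positive even lengths, and they become runs $D_2U_2$. Conversely, given these two runs, join their heads to a new vertex so as to enclose them in a cell. Close the corners inside the cell and leave the new outer corners open. The sides have odd lengths at least $3$, and these lengths determine the pair $(\ell,r)$.

\emph{Case $(i,j)\ne(0,0)$.} Delete $v$ and declare the merged corner open. Each of the two runs loses one edge. If $i=0$, the up-run disappears, while the down-run keeps its edge of type $\tS$ and changes parity. The case $j=0$ is symmetric. Otherwise the up-run has types $\tS$ or $\tR\tS$, and the down-run has types $\tS$ or $\tL\tS$. In all cases the new word is $u'$.

Conversely, the position of the merged corner in $u'$ is determined. Attach a leaf there. Close the new corner before it exactly when $j=0$ or $i=2$, and the new corner after it exactly when $i=0$ or $j=2$. Both are closed only if $i=j=2$. The vertex then lay between runs $U_0$ and $D_0$, so its degree becomes $3$. By the turning rule, the new edge has the required type. The root is involved only when $U_1D_1$ begins or ends $u$, and we then place it before or after the leaf accordingly.

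In both cases the two operations are mutually inverse. They preserve being reduced, they restrict or extend the radial orientation, and they preserve the types of all other edges.
\end{proof}

\section{Three-row increasing tableaux}\label{sec:three}

\subsection{The bijection}

Let $W$ be a labeled web. By Lemma~\ref{lem:position}(a), each slot of $\Gamma(W)$ is a down-run followed by an up-run, either of which may be absent. We call these its left side and right side, and we call the vertex between them its source. Cells and slots together are \newword{regions}; they correspond to the black vertices of $W$. Every edge has one region on its left and one on its right.

Both ends of a slot are gray, so there are eight possibilities for its runs. Assign a set $w_j\subseteq\{1,2,3\}$ to slot $j$ by the following table, whose last line is the change in $(A,B)$.
\begin{equation}\label{eq:letters}
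\begin{array}{c|cccc|cccc}
\text{runs} & \text{none} & U_2 & D_2 & D_2U_2 & D_0U_0 & D_0U_1 & D_1U_0 & D_1U_1\\ \hline
w_j & \varnothing & 1 & 3 & 13 & 2 & 12 & 23 & 123\\
\text{change} & (0,0) & (2,0) & (0,-2) & (2,-2) & (-2,2) & (0,2) & (-2,0) & (0,0)
\end{array}
\end{equation}
Observe that \emph{$2\in w_j$ exactly when the source of slot $j$ is white.}

\begin{theorem}\label{thm:bijection}
The word $w_1\dots w_q$ is the lattice word of a tableau $\tau(W)$, and $\tau\colon\lw(q,c)\to\inc^q(3\times c)$ is a bijection. The shapes $\lambda^j$ of $\tau(W)$ satisfy
\begin{equation}\label{eq:shape}
A(F_j)=2(\lambda^j_1-\lambda^j_2),\qquad B(F_j)=2(\lambda^j_2-\lambda^j_3).
\end{equation}
\end{theorem}

\begin{proof}
The changes in \eqref{eq:letters} are those of $2(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$ when a box is added to each row in $w_j$. Start from a point $(A,B)$ with nonnegative even coordinates. By \eqref{eq:steps}, the runs for $w_j$ stay in $\mathbb Z^2_{\ge0}$ exactly when $2\in w_j$ implies $A>0$ and $3\in w_j$ implies $B>0$. This is the condition for the added boxes to form a rook strip. So $w_1\dots w_q$ is the lattice word of a three-row rectangular increasing tableau exactly when the corresponding word of runs is admissible.

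Given such a tableau, Proposition~\ref{prop:growth} supplies a unique reduced diagram with this word. The lattice word prescribes its division into slots. Closing the source corners interior to the slots gives the unique labeled web with this lattice word.

It remains to count columns. A white vertex $v$ has $\deg v-2$ source corners, or one fewer if it is a sink. Each cell has either a white source or a white sink, but not both. Hence exactly $c(W)$ slots have a white source.
\end{proof}

\begin{example}
The web of Figure~\ref{fig:web} has word $U_2\mid U_2\mid D_0U_0\mid D_1U_0\mid D_2U_2\mid D_0U_0\mid D_2$. Its tableau is that of Example~\ref{ex:tableau}.

To see the role of the labels, take $q=8$. Join one interior black vertex to four white vertices, and join the $k$th of these to $b_{2k-1}$ and $b_{2k}$. The labels $t=1$ and $t=2$ give, respectively,
\[
\ytableaushort{135,247,468}\qquad\text{and}\qquad\ytableaushort{135,257,468}\,.
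\]
\end{example}

\subsection{Rotation and \texorpdfstring{$K$}{K}-promotion}\label{sec:rotation}

Rotating $W$ moves the root of $\Gamma(W)$ from $O=F_0$ to $O'=F_1$. Primes will refer to the new root. Assume for now that $b_1$ has degree $d\ge1$. Since $O$ has indegree $0$, slot $1$ is an up-run
\[
O=X_0\xrightarrow{\ e_1\ }X_1\xrightarrow{\ e_2\ }\cdots\xrightarrow{\ e_{2d}\ }X_{2d}=O'.
\]
The edge $e_1$ has type $\tS$, and the others have type $\tL$.

By the mirror image of \eqref{eq:pattern}, an edge of type $\tL$ is the first edge of the left side of the region on its right. The same is true of $e_1$. Define the \newword{$k$th wall} as follows. Start at $e_k$ and enter the region on its right. If this is a slot, stop. If it is a cell, leave through the last edge of its right side, which has type $\tL$, enter the region on the right of that edge, and repeat. The edges crossed, including $e_k$, are \newword{wall edges}.

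A region can be entered through only one edge, and an edge can be reached only from the region on its left. So the walls neither repeat a region nor share one. Hence the $k$th wall ends in some slot $\beta_k$, and $\beta_k\ne1$ because slot $1$ has no left side. Draw the walls as disjoint curves from $b_1$ to the $b_{\beta_k}$. They cut the disk into \newword{sectors} $\Sigma_0,\dots,\Sigma_{2d}$, with $X_k\in\Sigma_k$, and
\[
1<\beta_{2d}<\dots<\beta_1\le q,\qquad F_{\beta_k-1}\in\Sigma_k,\qquad F_{\beta_k}\in\Sigma_{k-1}.
\]
Every edge of the $k$th wall points from $\Sigma_{k-1}$ to $\Sigma_k$. Its tail has the color of $X_{k-1}$, because sides of cells have odd length.

\begin{lemma}\label{lem:flip}
The radial orientation for $O'$ is obtained by reversing all wall edges.
\end{lemma}

\begin{proof}
The new orientation is acyclic, since it is unchanged within sectors and all other edges now decrease the index of the sector. In a cell crossed by a wall, the source moves one step along the left side, and the sink $z$ moves back one step along the right side, to a vertex $y$. The lengths of the sides are unchanged.

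We check indegrees. The edge $y\to z$ had type $\tL$. So $y$ was not a sink, by Lemma~\ref{lem:potential}, and no other edge of type $\tL$ left $y$. No $X_k$ was a sink, since no $e_k$ ends a side of a cell, and an edge of type $\tL$ leaving $X_k$ can only be $e_{k+1}$. Thus all the vertices $y$, $z$, and $X_k$ are distinct. The indegree changes from $2$ to $1$ at each $z$, from $1$ to $2$ at each $y$, from $0$ to $1$ at $O$, and from $1$ to $0$ at $O'$. It is unchanged elsewhere.
\end{proof}

Every vertex other than the $X_k$ has an incoming edge that is not a wall edge; at a sink, take the edge of type $\tR$. So every $Y\in\Sigma_k$ is reached from $X_k$ by a directed path $P$ with no wall edge. Then $e_1\cdots e_kP$ is directed for $O$, and $\bar e_{2d}\cdots\bar e_{k+1}P$ is directed for $O'$, where bars denote reversal. The first path turns left at $X_1,\dots,X_{k-1}$ but not at $X_k$. The second turns right at $X_{2d-1},\dots,X_{k+1}$ but not at $X_k$. Counting odd pieces gives
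\begin{equation}\label{eq:compare}
A(Y)=\begin{cases}A(P)&k=0,\\ A(e_1P)&k=1,\\ A(P)+2&k\ge2\text{ even},\\ A(P)+1&k\ge3\text{ odd},\end{cases}
\qquad\qquad
A'(Y)=\begin{cases}A(P)&k\text{ even},\\ A(P)+1&k\text{ odd}.\end{cases}
\end{equation}
Put $\xi(Y)=(k\bmod2)+\frac12\bigl(A(Y)-A'(Y)\bigr)$. By \eqref{eq:compare}, for any choice of $P$,
\begin{equation}\label{eq:xi}
\xi(Y)=\begin{cases}1&\text{if $k\ge1$ and the first piece of $e_1\cdots e_kP$ has odd length},\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\xi=0$ on $\Sigma_0$, and $\xi=1$ on $\Sigma_k$ for $k\ge2$.

\begin{lemma}\label{lem:slots}
Let $2\le j\le q$, and let $s$ be the source of slot $j$ for the root $O$.
\begin{enumerate}
\item[(a)] $\xi(F_{j-1})=\xi(s)$.
\item[(b)] Either $\xi(F_j)=\xi(s)$, or else $\xi(s)=1$, $\xi(F_j)=0$, and $A(F_j)=0$.
\item[(c)] If $j=\beta_k$ with $k$ even, then $A'(F_{j-1})=0$.
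\end{enumerate}
\end{lemma}

\begin{proof}
We use two directed paths alongside the $k$th wall, neither containing a wall edge. Let $P_k^+$ be the concatenation of the left sides of the regions that the wall enters, each without its first edge. It runs from $X_k$ to $F_{\beta_k-1}$, and turns right at each interior vertex having the color of $X_{k-1}$. Let $P_k^-$ be the concatenation of the right sides of the cells that the wall crosses, each without its last edge. It runs from $X_{k-1}$ to the source of slot $\beta_k$, and turns left at each interior vertex having the color of $X_k$.

For even $k$, the path $P_k^+$ has gray ends and is cut only at gray vertices. So $A(P_k^+)=0$, and (c) follows from \eqref{eq:compare}.

Next we prove (a) when $j=\beta_k$, so that $s\in\Sigma_{k-1}$ and $F_{j-1}\in\Sigma_k$. For $k\ge3$, both values are $1$. For $k=2$, the first piece of $e_1P_2^-$ ends at a white vertex, so again both are $1$. For $k=1$, the path $e_1P_1^+$ begins with an entire left side. It turns right at $X_1$, and at the next vertex it either ends or turns right again. So its first piece has length $2$, and both values are $0$.

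In all remaining cases, the side of slot $j$ under consideration has no wall edge. We may therefore assume that it lies in $\Sigma_1$. Append it to a path $Q=e_1P$ from $O$ to $s$, and apply \eqref{eq:xi}.

Consider the left side. If $s$ is white, the combined path is cut at $s$, since no directed path turns right into a left side. If $s$ is gray, all pieces of the left side have length $2$. Either way the parity of the first piece is unchanged, which proves (a).

Consider the right side. If $s$ is gray, the combined path is cut at $s$. If $s$ is white, the pieces of the right side have lengths $2,\dots,2,1$. So the parity of the first piece changes only if the right side is one edge and the combined path is a single piece. That piece has even length, which gives the second alternative in (b).
\end{proof}

\begin{theorem}\label{thm:rotation}
For every labeled web $W$, we have $\tau(\rho W)=\promotion(\tau(W))$.
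\end{theorem}

\begin{proof}
If $b_1$ is isolated, the root does not move, and both sides are obtained by moving $w_1=\varnothing$ to the end of the lattice word. So assume $d\ge1$.

Write $\tau(\rho W)$ on the alphabet $2,\dots,q+1$, and let $\mu^j$ be the shape of its entries at most $j$. Let $\lambda^j$ be the shapes of $\tau(W)$. For $1\le j\le q$, put $x(j)=\lambda^j-\mu^j\in\mathbb Z^3$. Then $x(1)=(1,0,0)$, and $\mu^{q+1}=\lambda^q$ by Theorem~\ref{thm:bijection}. It therefore suffices to show that each $\lambda^j/\mu^j$ is a rook strip, and that the conditions of Lemma~\ref{lem:local} hold for
\[
(\kappa,\lambda,\mu,\nu)=(\mu^{j-1},\lambda^{j-1},\mu^j,\lambda^j),\qquad 2\le j\le q.
\]

By Lemma~\ref{lem:flip}, the source of slot $j\ge2$ moves only when $j=\beta_k$ for some $k$. It then changes from white to gray if $k$ is even, and from gray to white if $k$ is odd. Hence $x_2(j)=k\bmod 2$ whenever $F_j\in\Sigma_k$. By \eqref{eq:shape}, it follows that
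\begin{equation}\label{eq:bullet}
x_1(j)=\xi(F_j).
\end{equation}
Thus $x_1(j),x_2(j)\in\{0,1\}$. If $x_2(j)=1$, then $A'(F_j)>0$ by \eqref{eq:compare}; so $\mu^j_1\ge\lambda^j_2$ in all cases. Parts (a) and (b) of Lemma~\ref{lem:slots} give $(\mathrm I_1)$ and $(\mathrm{II}_1)$, and part (c) gives $(\mathrm{II}_2)$.

The rest follows by symmetry. Let $\overline W$ be the mirror image of $W$, with $b_j$ renamed $b_{q+2-j}$ and with the label $t$ of each interior black vertex $p$ replaced by $\deg p-1-t$. This exchanges left with right, and $O$ with $O'$. In \eqref{eq:letters}, it reverses the runs and exchanges $U$ with $D$, and hence exchanges $1$ with $3$. So the shapes $\overline\lambda{}^j$ and $\overline\mu{}^j$ for $\overline W$ are the complements of $\mu^{q+1-j}$ and $\lambda^{q+1-j}$ in the rectangle, turned through $180^\circ$. Applying the previous paragraph to $\overline W$ gives $x_3(j)\in\{0,1\}$ and $\mu^j_2\ge\lambda^j_3$, together with $(\mathrm{II}_3)$, $(\mathrm I_3)$, and $(\mathrm I_2)$.
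\end{proof}

\subsection{Trip digraphs and promotion digraphs}

\begin{theorem}\label{thm:trip}
For every labeled web $W$ and $i=1,2$, we have $\trip_i(W)=\prom_i(\tau(W))$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rotation}, it suffices to compare the arrows leaving $1$. If $b_1$ is isolated there are none, so we may use the notation of Section~\ref{sec:rotation}. There is an arrow $1\to j$ in $\prom_i$ exactly when $j\ge2$ and $\lambda^j/\mu^{j-1}$ contains a vertical domino in rows $i$ and $i+1$. Passing to $\overline W$ exchanges the two kinds of domino and the two kinds of trip. So we may take $i=1$.

Let $s$ be the source of slot $j$. The domino is present exactly when $x_1(j-1)=1$, $2\in w_j$, and $\lambda_1^{j-1}-\lambda_2^{j-1}=1$. If $s$ is white, then $A(s)=A(F_{j-1})-1$ by \eqref{eq:steps}. So by \eqref{eq:bullet} and Lemma~\ref{lem:slots}(a), the arrow $1\to j$ is present exactly when
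\begin{equation}\label{eq:arrow}
s\text{ is white},\qquad \xi(s)=1,\qquad A(s)=1.
\end{equation}

Call a directed path a \newword{track} if it starts with $e_1$, ends at a white vertex, and turns left at every interior gray vertex. We describe all tracks. Let a track end with the edge $e$ at the vertex $v$, and let $C$ be the region on the left of $e$. We claim, by induction on the length, that $C$ is slot $1$ or has a white source. Granting this for the given track, $v$ is not a sink of $C$. Nor is it a sink of the region on the right of $e$, by Lemma~\ref{lem:position}(b), or directly if $e=e_1$. So $v$ has indegree $1$, and its corners are the two beside $e$ together with $\deg v-2$ source corners. Extending the track by two edges therefore means either continuing along the right side of $C$, or starting along the right side of a region with source $v$. This proves the claim.

Thus a track follows the right side of slot $1$ to a white vertex $v_1$, then the right side of a region with source $v_1$ to a white vertex $v_2$, and so on. It never uses the last edge of the right side of a cell. Hence it has the form $e_1\cdots e_kP$ with no wall edge in $P$. It is cut only at white vertices, so its first piece is odd and the others are even. By \eqref{eq:xi}, its endpoint satisfies \eqref{eq:arrow}. Conversely, if $s$ satisfies \eqref{eq:arrow}, then any path $e_1\cdots e_kP$ to $s$ has $k\ge1$, first piece odd, and all other pieces even, so it is a track. We conclude that $1\to j$ is an arrow of $\prom_1$ exactly when some track ends at the source of slot $j$.

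Finally we translate to $W$, replacing each region by its black vertex. The possible $v_1$ are all the neighbors of $b_1$. On arriving at $v$ from $C$, the first right leads to the region on the right of $e$. So the other rights lead exactly to the regions with source $v$. On arriving at such a region from $v$, the white vertices after $v$ on its right side are the first $t$ rights if it is a cell with $r=2t+1$, and are all the rights if it is a slot. These are the rules of Definition~\ref{def:trip}. Hence a $1$-trip runs from $b_1$ to $b_j$ exactly when some track ends at the source of slot $j$.
\end{proof}

\subsection{Summary and consequences}

Theorems~\ref{thm:bijection}, \ref{thm:rotation}, \ref{thm:trip}, and~\ref{thm:reconstruct} combine to give our main result.

\begin{theorem}\label{thm:main}
For all $q$ and $c$, the map $\tau\colon\lw(q,c)\to\inc^q(3\times c)$ is a bijection with the following properties.
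\begin{enumerate}
\item It takes rotation to $K$-promotion.
\item The tableau $\tau(W)$ is the unique $T\in\inc^q(3\times c)$ with $\prom_i(T)=\trip_i(W)$ for $i=1,2$.
\end{enumerate}
In particular, the pairs of promotion digraphs of three-row rectangular increasing tableaux are exactly the pairs of trip digraphs of labeled webs. \qed
\end{theorem}

\begin{corollary}\label{cor:order}
Conjectures~\ref{conj:order} and~\ref{conj:flamingo} hold. For $c\ge1$ and $q\ge c+3$, the order of $\promotion$ on $\inc^q(3\times c)$ is exactly $q$.
\end{corollary}

\begin{proof}
Conjecture~\ref{conj:order} holds because $\rho^q$ is the identity. Conjecture~\ref{conj:flamingo} is the restriction of Theorem~\ref{thm:main} to the subset \eqref{eq:flamingo}. For the last claim, $\promotion$ shifts the set of labels of a tableau cyclically. The tableau with entry $i+j-1$ in box $(i,j)$ has label set $[c+2]\subsetneq[q]$, which has $q$ distinct shifts.
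\end{proof}

\newword{Rowmotion} sends an order ideal of a finite poset to the order ideal generated by the minimal elements of its complement. Order ideals of $[a]\times[b]\times[c]$ are plane partitions in a box.

\begin{corollary}\label{cor:rowmotion}
For positive integers $a,b,c$, rowmotion on the order ideals of $[a]\times[b]\times[c]$ has order $a+b+c-1$ if and only if $\min(a,b,c)\le3$.
\end{corollary}

\begin{proof}
By \cite[\S4]{DPS}, these order ideals under rowmotion are in equivariant bijection with $\inc^{a+b+c-1}(a\times b)$ under $K$-promotion. When the minimum is $1$ or $2$, the order is $a+b+c-1$ by \cite{BS} and \cite{CF}, respectively. When it is $3$, we may take $a=3$ and apply Corollary~\ref{cor:order}.

For the converse, we start from a known example (cf.\ \cite[Figure~1]{DPS}). In $\inc^{11}(4\times4)$,
\[
\promotion^{11}\colon\quad\ytableaushort{1247,3568,578{10},79{10}{11}}\quad\longmapsto\quad\ytableaushort{1247,3468,568{10},79{10}{11}}\,.
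\]
So the order does not divide $a+b+c-1$ when $a=b=c=4$. If $T\in\inc^q(a\times b)$ is regarded as an element of $\inc^{q+1}(a\times b)$, then its $(q+1)$st gromotion moves nothing. Thus $\promotion^{q+1}(T)$ in the larger set equals $\promotion^q(T)$ in the smaller one. The failure of divisibility therefore persists when $c$ increases, and by symmetry also when $a$ or $b$ increases.
\end{proof}

\end{document}
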